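\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}

\title{Directed cuts in graphs with few crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hochst\"attler conjectured that every 3-edge-connected digraph has an even subgraph whose contraction is strongly connected. The planar case is the open conjecture of Neumann-Lara, while Knauer and Valicov refuted the general case using the Petersen graph. We show that the statement is still equivalent to Neumann-Lara's conjecture if one crossing is allowed, and that it is false with two crossings. Our counterexample has no Petersen minor, and deciding whether the even subgraph exists is NP-complete even without Petersen minors. Finally, we give a counterexample on 90 vertices, which answers a question of Knauer and Valicov.
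\end{abstract}

\section{Introduction}

We are concerned with two conjectures on digraphs. An \emph{oriented graph} is an orientation of a simple graph, and a vertex set is \emph{acyclic} if it induces no directed cycle.

\begin{conjecture}[Neumann-Lara 1985~\cite{NL}]\label{c:NL}
The vertex set of an oriented planar graph is always the union of two acyclic sets.
\end{conjecture}

Conjecture~\ref{c:NL} is open. Li and Mohar~\cite{LM} proved it in the absence of directed triangles, and Knauer and Valicov~\cite{KV} verified it up to 26 vertices. For orientations of Eulerian triangulations it follows from the recent proof of Barnette's conjecture~\cite{OAI}, see also~\cite{Li}.

An \emph{even subgraph} of a digraph is a set of arcs in which all degrees are even. Connectivity, minors and crossings refer to the underlying undirected graph.

\begin{conjecture}[Hochst\"attler 2017~\cite{H}]\label{c:H}
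Every 3-edge-connected digraph $D$ has an even subgraph $E$ for which $D/E$ is strongly connected.
\end{conjecture}

By duality, Conjecture~\ref{c:NL} is the planar case of Conjecture~\ref{c:H}, see~\cite[Lemma~1]{KV}. Knauer and Valicov~\cite{KV} disproved Conjecture~\ref{c:H} with a digraph on 122 vertices, built from three copies of the Petersen graph. Since Conjecture~\ref{c:H} was conceived as part of a flow theory, Tutte's 4-flow conjecture suggests a repair, namely to exclude the Petersen graph as a minor. This class contains the planar graphs, so the repaired statement would still imply Conjecture~\ref{c:NL}.

We show that this repair fails, and we determine how many crossings are needed to destroy Conjecture~\ref{c:H}, assuming that it holds in the plane.
\begin{itemize}
\item It fails for a cubic digraph without Petersen minor that can be drawn with two crossings (Proposition~\ref{p:two}).
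\item For digraphs that can be drawn with at most one crossing, it is equivalent to Conjecture~\ref{c:NL} (Proposition~\ref{p:one}).
\item Deciding whether the required even subgraph exists is NP-complete for 3-connected cubic digraphs without Petersen minor (Proposition~\ref{p:np}).
\end{itemize}
It is asked in~\cite{KV} whether Conjecture~\ref{c:H} has a counterexample on fewer than 122 vertices. We give one on 90 vertices (Proposition~\ref{p:small}).

These results fall short of the two main problems left in~\cite{KV}. We neither prove nor disprove Conjecture~\ref{c:NL}, nor the conjecture made there that every 3-connected cubic bipartite digraph has a perfect matching containing no directed cut.

Section~\ref{s:tools} sets up the tools. Section~\ref{s:counter} contains the counterexamples and the hardness result, and Section~\ref{s:one} deals with a single crossing. We close with some questions in Section~\ref{s:concl}.

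\section{Forcing vertices and arcs into even subgraphs}\label{s:tools}

For a non-empty proper vertex subset $X$ of a digraph $D$, let $\delta(X)$ be the set of arcs with exactly one end in $X$. This is a \emph{directed cut} if all of its arcs enter $X$ or all of them leave $X$. We call an even subgraph $E$ \emph{good} if it meets every directed cut. Equivalently, $D/E$ is strongly connected. We say that $E$ \emph{covers} the ends of its arcs. A good even subgraph covers every source and every sink. We write $D/X$ for the digraph obtained by identifying the vertices of $X$ and deleting loops.

\begin{observation}\label{o:contract}
Let $E$ be an even subgraph of $D$ and let $E'$ be its restriction to $D/X$, which is again even. If $E$ is good, then so is $E'$. The converse holds if $E$ contains a Hamiltonian path of $D[X]$.
\end{observation}

Indeed, the directed cuts of $D/X$ are those of $D$ that do not split $X$, and every cut that splits $X$ meets the path.

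A \emph{3-sum} of two graphs is formed by deleting a vertex of degree~3 from each of them and joining the loose edges in pairs. It is standard that 3-sums preserve 3-edge-connectivity. Gluing two drawings on the sphere, one of them mirrored if necessary, shows that the crossing number of a 3-sum is at most the sum of the two crossing numbers.

Moreover, a 3-sum of graphs without Petersen minor has no Petersen minor. To see this, recall that the Petersen graph is cubic, so it is a minor only if it occurs as a subdivision. All its cuts of size at most~3 are trivial. Hence one side of the 3-sum contains at most one branch vertex, and contracting that side preserves the minor. Finally, the Petersen graph has crossing number~2, so it is not a minor of a graph drawn with one crossing.

We first force a vertex $t$ of degree~3 to be covered. Replace $t$ by one of the following bipartite graphs, attaching the three arcs at $t$ to the \emph{terminals} $t_1,t_2,t_3$.
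\begin{itemize}
\item The \emph{cube gadget} has further vertices $m_1,m_2,m_3,t_4$, and edges $t_im_j$ for all $i\neq j$.
\item The \emph{small gadget} is the $K_{2,3}$ with classes $\{t_1,t_2,t_3\}$ and $\{m_1,m_2\}$.
\end{itemize}
Orient the new edges so that every $t_i$ becomes a source or a sink. These replacements are 3-sums with the cube and with $K_{3,3}$, respectively. The cube gadget is due to Knauer and Valicov~\cite{KV}.

\begin{lemma}\label{l:cover}
After either replacement, every good even subgraph contains exactly two of the three arcs that were incident with $t$.
\end{lemma}
\begin{proof}
By parity it contains two of them or none. In the latter case, it meets the gadget in vertex-disjoint cycles. These contain equally many vertices $t_i$ and $m_j$, so some source or sink $t_i$ is not covered.
\end{proof}

Note that any two terminals of the cube gadget are joined by a Hamiltonian path of the gadget, such as $t_1m_2t_3m_1t_4m_3t_2$.

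Next we force an arc. The following notion adapts the $a$-arcs of~\cite{KV} to even subgraphs. A triple $(B,x,f)$ is \emph{forcing} if $B$ is a 3-edge-connected digraph, $x$ is a source of degree~3, and $f$ is an arc at $x$ that lies in every good even subgraph of $B$. It is \emph{traversable} if $B-x$ has Hamiltonian paths, not necessarily directed, from the head of $f$ to each of the two other neighbours of $x$.

Let $g$ be an arc at a vertex $t$ of degree~3 in a digraph $D$. To \emph{insert $B$ along $g$}, replace $t$ by a triangle $z_0z_1z_2$ with $z_0$ incident with $g$. Orient the triangle so that $z_0$ is a source or a sink. Then take the 3-sum with $B$ at $z_0$ and $x$, joining $g$ with $f$. If $z_0$ is a source, all arcs of $B$ are reversed beforehand, so that the directions agree.

\begin{lemma}\label{l:insert}
Let $(B,x,f)$ be forcing and let $D'$ arise from $D$ by inserting $B$ along $g$. Every good even subgraph of $D'$ restricts to a good even subgraph of $D$ containing $g$. If $(B,x,f)$ is traversable, then every good even subgraph of $D$ containing $g$ extends to a good even subgraph of $D'$.
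\end{lemma}
\begin{proof}
Identifying all vertices outside $B-x$ turns $D'$ into $B$ or its reverse. So by Observation~\ref{o:contract} every good even subgraph of $D'$ contains $g$. Identifying the vertices of $X=V(B-x)\cup\{z_1,z_2\}$ gives $D$, and the first claim follows.

A good even subgraph of $D$ containing $g$ has exactly one further arc at $t$, say the one now attached to $z_1$. Add a Hamiltonian path of $B-x$ from the end of $g$ to the neighbour of $z_2$, continued through $z_2$ to $z_1$. This is a Hamiltonian path of $D'[X]$, and the resulting subgraph is even. It is good by Observation~\ref{o:contract}.
\end{proof}

Two forced arcs are enough for a contradiction, even in the plane. Our argument is a directed form of Tutte's argument~\cite{T} on the pentagonal prism, which also underlies the smallest counterexamples to Tait's conjecture~\cite{HM}.

Let $P$ be the prism with vertices $r_i,r_i'$ for $i\in\mathbb Z_5$, spokes $r_ir_i'$, and \emph{links} $L_i=\{r_ir_{i+1},\,r_i'r_{i+1}'\}$. Direct $L_0$ and $L_1$ from index $i$ to index $i+1$, and $L_2$ and $L_3$ from index $i+1$ to index $i$. Direct the other edges arbitrarily.

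\begin{lemma}\label{l:prism}
No good even subgraph of $P$ covers all vertices and contains both $r_1r_1'$ and $r_3r_3'$.
\end{lemma}
\begin{proof}
The complement of such a subgraph is a perfect matching $M$ avoiding these two spokes. Any two links form a cut with an even number of vertices on each side, so all the numbers $|M\cap L_i|$ have the same parity. If they are odd, then $M$ contains no spoke, and so it perfectly matches a pentagon, which is impossible. Thus each link is contained in $M$ or disjoint from it.

Since $r_1$ and $r_3$ are matched, $M$ contains $L_i\cup L_j$ for some $i\in\{0,1\}$ and $j\in\{2,3\}$. This is a directed cut, as its arcs enter the set of vertices with indices $i+1,\dots,j$.
\end{proof}

Given a forcing triple $(B,x,f)$, let $P(B)$ be obtained from $P$ as follows. Insert $B$ at $r_1$ and at $r_3$, in both cases along the spoke, and replace the other eight vertices by cube gadgets. Observation~\ref{o:contract} and Lemmas~\ref{l:cover},~\ref{l:insert} and~\ref{l:prism} give:

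\begin{lemma}\label{l:PB}
The digraph $P(B)$ is 3-edge-connected and has no good even subgraph. It is built by 3-sums from planar graphs and two copies of $B$.
\end{lemma}

\section{Counterexamples to Conjecture~\ref{c:H}}\label{s:counter}

\subsection{An $a$-arc with one crossing}

Let $A$ be the cubic graph on 14 vertices that consists of
\begin{itemize}
\item the 4-cycles $ua_1a_3a_2$ and $vb_1b_3b_2$,
\item the paths $a_3s_1s_2s_3b_3$, \ $a_2cb_2$, \ $a_1ps_3$ and $s_1qb_1$,
\item the edges $uv$, $cs_2$ and $pq$.
\end{itemize}
Direct each of the four paths from its first to its last vertex, make $u$ a source, and direct the remaining edges arbitrarily.

The graph $A$ comes from the planar graph on 16 vertices behind Tutte's fragment~\cite{T}. No orientation of that graph has an $a$-arc~\cite{KV}. We have replaced one of its 4-faces by the edge $pq$, attached crosswise.

\begin{lemma}\label{l:A}
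The graph $A$ is 3-connected and can be drawn with one crossing. Every perfect matching of $A$ that contains $uv$ contains a directed cut.
\end{lemma}
\begin{proof}
Draw the cycle $ua_1a_3s_1s_2s_3b_3b_1v$. The path $a_2cb_2$ can be drawn inside it without crossings, with $a_2$ joined to $u,a_3$, with $c$ joined to $s_2$, and with $b_2$ joined to $b_3,v$. Outside, draw the paths $a_1ps_3$ and $s_1qb_1$ so that they cross once, and add $pq$ next to the crossing.

Suppressing $a_1,s_1,s_3,b_1$ in $A-\{p,q\}$ gives a Halin graph, which is 3-connected. We recover $A$ by three times subdividing two distinct edges and joining the new vertices: first we add $a_1s_3$, then $s_1b_1$, then $pq$. Each step preserves 3-connectivity.

Let $Y=\{v,b_1,b_2,b_3\}$. The following four cuts are directed, each arc being written from tail to head:
\begin{align*}
C_1&=\delta(\{u,a_1,a_2,a_3\})=\{uv,\ a_1p,\ a_2c,\ a_3s_1\},\\
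C_2&=\delta(Y)=\{uv,\ qb_1,\ cb_2,\ s_3b_3\},\\
C_3&=\delta(Y\cup\{c,s_2,s_3\})=\{uv,\ qb_1,\ a_2c,\ s_1s_2,\ ps_3\},\\
C_4&=\delta(Y\cup\{p,q,s_3\})=\{uv,\ cb_2,\ a_1p,\ s_1q,\ s_2s_3\}.
\end{align*}
Let $M$ be a perfect matching containing $uv$. If $a_3s_1\in M$, then $a_1$ and $a_2$ must be matched to $p$ and $c$, so $C_1\subseteq M$. Likewise, $s_3b_3\in M$ implies $C_2\subseteq M$.

Assume that neither holds. Then $a_3$ is matched to $a_1$ or $a_2$, so $M$ contains exactly one of $a_1p$ and $a_2c$. In the same way it contains exactly one of $qb_1$ and $cb_2$. The arcs $a_2c$ and $cb_2$ are adjacent. If $a_1p,qb_1\in M$, then both $s_1$ and $s_3$ would have to be matched to $s_2$. Two cases remain.
\begin{itemize}
\item If $a_2c,qb_1\in M$, then $p$ is matched to $s_3$ and $s_1$ to $s_2$. So $C_3\subseteq M$.
\item If $a_1p,cb_2\in M$, then $q$ is matched to $s_1$ and $s_3$ to $s_2$. So $C_4\subseteq M$.\qedhere
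\end{itemize}
\end{proof}

Let $A^+$ be obtained from $A$ by replacing every vertex except $u$ by a cube gadget. We keep the name $uv$ for the corresponding arc.

\begin{lemma}\label{l:Aplus}
The triple $(A^+,u,uv)$ is forcing and traversable.
\end{lemma}
\begin{proof}
A good even subgraph of $A^+$ restricts to a good even subgraph of $A$. This covers $u$, which is a source, and it covers all other vertices by Lemma~\ref{l:cover}. Its complement in $A$ is thus a perfect matching that contains no directed cut. By Lemma~\ref{l:A} this matching avoids $uv$, so the triple is forcing.

The graph $A-u$ has the Hamiltonian paths
\[
v\,b_2\,c\,a_2\,a_3\,s_1\,s_2\,s_3\,b_3\,b_1\,q\,p\,a_1
\qquad\text{and}\qquad
v\,b_1\,q\,p\,a_1\,a_3\,s_1\,s_2\,s_3\,b_3\,b_2\,c\,a_2 .
\]
Both extend through the cube gadgets to the required paths of $A^+-u$.
\end{proof}

The digraph $P(A^+)$ is cubic, and it is built by 3-sums from planar graphs and two copies of $A$. Lemmas~\ref{l:PB},~\ref{l:A} and~\ref{l:Aplus}, together with the remarks on 3-sums, yield:

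\begin{proposition}\label{p:two}
Conjecture~\ref{c:H} has a 3-connected cubic counterexample that has no Petersen minor and can be drawn with two crossings.
\end{proposition}

\subsection{Complexity}

In the planar dual, a forced arc corresponds to a pair of opposite arcs, that is, a \emph{digon}. So Lemmas~\ref{l:insert} and~\ref{l:Aplus} allow us to trade each digon for one crossing. We use the following result, see~\cite{AHKR}: it is NP-complete to decide whether the vertices of a planar digraph, with digons allowed, can be partitioned into two acyclic sets.

\begin{proposition}\label{p:np}
It is NP-complete to decide whether a 3-connected cubic digraph without Petersen minor has a good even subgraph.
\end{proposition}
\begin{proof}
The problem is clearly in NP. Let $G$ be a planar digraph, without loops or repeated arcs. Delete one arc from each digon and let $R$ be the set of the remaining arcs of the digons. Extend the result to an oriented triangulation $T$ of polynomial size by adding vertices, together with edges incident with them. Direct the new edges along a linear order in which the new vertices come first, so that no directed cycle is created.

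Now $G$ has a partition into two acyclic sets if and only if $T$ has a cut that contains $R$ and meets all directed cycles. By duality, this means that the 3-connected cubic digraph $T^*$ has a good even subgraph containing the arcs dual to $R$. Insert a copy of $A^+$ along each of these arcs in turn. By Lemmas~\ref{l:insert} and~\ref{l:Aplus}, the resulting digraph has a good even subgraph if and only if $G$ has the partition. It is cubic and built by 3-sums from planar graphs and copies of $A$. Hence it is 3-connected and has no Petersen minor.
\end{proof}

\subsection{A smaller counterexample}

If crossings are not an issue, we can use the small gadget together with the $a$-arc that Knauer and Valicov~\cite{KV} found in the Petersen graph.

\begin{proposition}\label{p:small}
Conjecture~\ref{c:H} has a 3-connected cubic counterexample on 90 vertices.
\end{proposition}
\begin{proof}
Let $\Pi$ be the orientation of the Petersen graph with the following arcs, where $i,j\in\{1,2\}$:
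\[
uv,\quad u_iu,\quad vv_j,\quad u_iw_{ij},\quad w_{ij}v_j,\quad w_{11}w_{22},\quad w_{12}w_{21}.
\]
Exactly two perfect matchings contain $uv$. They are the directed cuts $\delta(\{v,v_1,v_2,w_{11},w_{22}\})$ and $\delta(\{v,v_1,v_2,w_{12},w_{21}\})$.

Take three copies of $\Pi-u$ and three new vertices $y,y_1,y_2$. For each copy add the arcs $yv$, $u_1y_1$ and $u_2y_2$. In each copy, replace $v$ and the four vertices $w_{ij}$ by small gadgets. The digraph obtained is cubic and has $3(9+5\cdot4)+3=90$ vertices. It is 3-connected, being built by 3-sums from copies of $K_{3,3}$ and $\Pi$.

Suppose that it has a good even subgraph $E$. Since $y$ is a source and $y_1,y_2$ are sinks, $E$ contains six of the nine arcs at these vertices. By parity each copy is incident with none or two of them, and hence with exactly two. For one of the copies, the arc coming from $y$ is not in $E$. Identify all vertices outside this copy and contract its gadgets. We obtain a good even subgraph of $\Pi$ that avoids $uv$ and covers $u$. It also covers the sources $u_i$, the sinks $v_j$ and, by Lemma~\ref{l:cover}, the five other vertices. Its complement is therefore a perfect matching containing $uv$ but no directed cut, a contradiction.
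\end{proof}

\section{Digraphs with one crossing}\label{s:one}

We now show that the number of crossings in Proposition~\ref{p:two} cannot be lowered without disproving Conjecture~\ref{c:NL}. The first step is to prescribe one arc. Steiner~\cite{S} used a similar precolouring statement in the primal setting.

\begin{lemma}\label{l:avoid}
Assume Conjecture~\ref{c:NL}. Let $D$ be a planar 3-edge-connected digraph, and let $f$ be an arc at a source or sink $x$ of degree~3. Then $D$ has a good even subgraph that avoids $f$.
\end{lemma}
\begin{proof}
Reversing all arcs if necessary, we may assume that $x$ is a source. If the claim fails, then $(D,x,f)$ is forcing. By Lemma~\ref{l:PB}, $P(D)$ is then a planar counterexample to Conjecture~\ref{c:H}, contrary to Conjecture~\ref{c:NL}.
\end{proof}

\begin{proposition}\label{p:one}
Conjecture~\ref{c:NL} is equivalent to Conjecture~\ref{c:H} for digraphs of crossing number at most one.
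\end{proposition}
\begin{proof}
Since Conjecture~\ref{c:NL} is the planar case, it suffices to assume it and to consider a 3-edge-connected digraph $D$ of crossing number one. In an optimal drawing, the two crossing arcs $g$ and $h$ have four distinct ends. Call them $a,b,c,d$ in cyclic order around the crossing, where $g$ joins $a,c$ and $h$ joins $b,d$.

There cannot be two cuts $\delta(X),\delta(X')$ of size~3 with
\[
X\cap\{a,b,c,d\}=\{a,b\}\qquad\text{and}\qquad X'\cap\{a,b,c,d\}=\{a,d\}.
\]
Indeed, such cuts cross, so the usual uncrossing inequalities give $|\delta(X\cap X')|=|\delta(X\setminus X')|=3$. Then $|\delta(X)|$ would be even. Exchanging the names of $b$ and $d$ if necessary, we may assume that
\[
(*)\qquad\text{no cut of size 3 separates $\{a,b\}$ from $\{c,d\}$.}
\]
Delete $g$ and $h$, and add two vertices $x,y$ with arbitrarily directed edges $xa$, $xb$, $yc$, $yd$ and $xy$. The resulting digraph $D'$ is planar.

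We claim that $D'$ is 3-edge-connected. The cuts around $\{x\}$, $\{y\}$ and $\{x,y\}$ have sizes 3, 3 and 4. Every other cut of $D'$ induces a cut $\delta(X)$ of $D$. If $x$ and $y$ lie on the same side, then the cut of $D'$ is at least as large as $\delta(X)$. Otherwise, say that $x$ lies on the side of $X$. Compared with $\delta(X)$, the cut gains the arc $xy$. It loses $g$ without gaining $xa$ or $yc$ only if $a\in X$ and $c\notin X$. It loses $h$ without gaining $xb$ or $yd$ only if $b\in X$ and $d\notin X$. So a cut of size at most~2 would contradict $(*)$, which proves the claim.

Replace $x$ and $y$ by cube gadgets. The arc $xy$ now ends at a terminal, which is a source or a sink, so Lemma~\ref{l:avoid} gives a good even subgraph avoiding it. By Lemma~\ref{l:cover} and Observation~\ref{o:contract}, $D'$ has a good even subgraph
\[
E'=E_0\cup\{xa,xb,yc,yd\},
\]
where $E_0$ consists of arcs of $D$ other than $g$ and $h$. The vertices of odd degree in $E_0$ are $a,b,c,d$. Hence $E=E_0\cup\{g,h\}$ is an even subgraph of $D$.

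Suppose that $E$ misses a directed cut $\delta(X)$ of $D$. Then $a,c$ lie on the same side, and so do $b,d$. If all four lie on one side, we add $x$ and $y$ to that side and get a directed cut of $D'$ missed by $E'$, which is impossible. So we may assume that $a,c\in X$ and $b,d\notin X$. As $E_0$ has no arc in $\delta(X)$, it contains a path from $a$ to $c$ inside $X$ and a path from $b$ to $d$ outside $X$. Together with $g$ and $h$, these paths form two closed curves in the plane that cross exactly once and are otherwise disjoint. This is impossible, so $E$ is good.
\end{proof}

\section{Conclusion}\label{s:concl}

We have seen that the Petersen graph is not the only obstruction to Conjecture~\ref{c:H}, and that two crossings already suffice for a counterexample. In particular, a proof of Conjecture~\ref{c:NL} cannot extend to all graphs without Petersen minor. Nor can it extend to planar digraphs with two digons: by Lemmas~\ref{l:cover} and~\ref{l:prism}, replacing all vertices of $P$ by cube gadgets, dualizing, and turning the duals of $r_1r_1'$ and $r_3r_3'$ into digons gives a planar digraph that is not the union of two acyclic sets.

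Our constructions use at least two non-planar pieces, separated by 3-edge-cuts. Does Conjecture~\ref{c:H} fail for some apex graph, or for some graph on the projective plane or the torus? They also rely on the odd cuts $C_3$ and $C_4$, or on those of the Petersen graph, whereas in a cubic bipartite graph every cut contained in a perfect matching is even. A counterexample to the bipartite conjecture of~\cite{KV} would therefore need a different mechanism. Finally, we have no reason to believe that the order 90 in Proposition~\ref{p:small} is optimal.

\end{document}
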